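\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

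\title[Multipliers between Triebel--Lizorkin and Besov spaces]{Pointwise multipliers between pairs of\\ Triebel--Lizorkin and Besov spaces on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie groups, pointwise multipliers, Besov spaces, Triebel--Lizorkin spaces, testing conditions}
\thanks{{\em Math Subject Classification} 46E35, 22E30, 43A15}

\begin{abstract}
Let $G$ be a noncompact connected Lie group with a left-invariant sub-Riemannian structure. We characterize the pointwise multipliers from a Triebel--Lizorkin or Besov space of smoothness $\alpha$ on $G$ to another one of smoothness $\beta$, for all real $(\alpha,\beta)\neq(0,0)$ and with no relation imposed between the remaining indices. For all such pairs $F^{p,q}_\alpha$, $F^{r,s}_\beta$, and for the pairs $B^{p,q}_\alpha$, $B^{r,s}_\beta$ with $r\le p$, we turn the criterion into conditions on dyadic cubes.
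\end{abstract}
\maketitle

\section{Introduction}

Given two function spaces $\cX$ and $\cY$, one would like to decide from a distribution $f$ alone whether $g\mapsto fg$ is bounded from $\cX$ to $\cY$, that is, whether $f$ lies in the space $M(\cX,\cY)$ of pointwise multipliers. On $\R^d$, when $\cX=\cY$ has integrability $p$ and smoothness larger than $d/p$, the answer is due to Strichartz~\cite{Str} for Sobolev spaces and to Nguyen and Sickel~\cite{NS} for Besov spaces. For lower smoothness, and for two different spaces, capacities come into play; see~\cite{MS,Si}. Parfenov~\cite{Pa} found a criterion for pairs of Hedberg--Netrusov spaces in terms of two discrete weighted inequalities. For smoothness indices of opposite signs we mention the theorem of Maz'ya and Verbitsky~\cite{MV} on multipliers from the energy space to its dual, its extension to manifolds~\cite{CL}, and the results of~\cite{LG,BS} for particular ranges of the indices.

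On a general Lie group $G$ with a sub-Riemannian structure, Sobolev, Triebel--Lizorkin and Besov spaces were developed in~\cite{BPTV,BPV1}. Let $d$ be the local dimension of $G$. Bruno, Peloso and Vallarino~\cite{BPV2} described the multipliers of $F^{p,q}_\alpha$ for $\alpha>d/p$. They did the same for $B^{p,q}_\alpha$ on stratified groups and, for part of the indices, on all groups. Calzi~\cite{Ca1} then reached every $\alpha>d/p$ for Besov spaces too, in the wider framework of filtered Lie groups, and considered exponents below $1$ on groups of polynomial growth in~\cite{Ca2}. These characterizations concern multipliers of a space into itself, in the range where that space is an algebra.

\smallskip

Here we drop both restrictions. Each of $\cX$ and $\cY$ may be a Triebel--Lizorkin or a Besov space, their integrability indices are unrelated, and their smoothness indices are arbitrary real numbers, not both zero. Theorem~\ref{main} characterizes $M(\cX,\cY)$ by at most three inequalities for nonnegative sequences on the tree of dyadic cubes. In them, $f$ appears only through averages of $|\e^{-t\Ls}f|$ and $|(t\Ls)^m\e^{-t\Ls}f|$, where $\Ls$ is the sub-Laplacian. The descriptions of~\cite{BPV2} follow as special cases (Corollary~\ref{super}). Theorem~\ref{teoF} solves these inequalities for all the pairs $F^{p,q}_\alpha$, $F^{r,s}_\beta$. It gives an explicit expression for the multiplier norm and, in particular, settles the problem for any two Sobolev spaces on $G$ with exponents in $(1,\infty)$. Theorem~\ref{teoB} treats the pairs $B^{p,q}_\alpha$, $B^{r,s}_\beta$ with $r\le p$ or $q\le p<r\le s$.

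The main difficulty is necessity. Without the algebra property, the terms of a paraproduct decomposition of $fg$ might cancel one another, and on $G$ there is no Fourier support with which to separate them. We truncate a positive potential smoothly at its dyadic levels, as in the proofs of capacitary inequalities by Maz'ya and Adams (see~\cite{AH,MS}). We then pair each truncation with a test function supported where that truncation is constant, and remove all other interactions by random signs. No finite differences are needed. The cases we leave open are listed in Remark~\ref{open}.

\smallskip

Section~\ref{Sec:prel} contains the preliminaries, and Section~\ref{Sec:main} the general criterion. Sections~\ref{Sec:F} and~\ref{Sec:B} are devoted to Triebel--Lizorkin and Besov spaces respectively.

\section{Setting and preliminaries}\label{Sec:prel}

Our setting is that of~\cite{BPV2}. The group $G$ is connected and noncompact, with identity $e$. Integrals and the norms $\|\cdot\|_p$ refer to a left Haar measure, and $|E|$ is the measure of $E$. We fix linearly independent left-invariant vector fields $X_1,\dots,X_\ell$ satisfying H\"ormander's condition, and write $X_J=X_{J_1}\cdots X_{J_h}$ and $|J|=h$. Balls of radius $\rho\le1$ for the Carnot--Carath\'eodory distance $d_C$ have measure $\asymp\rho^d$, and large balls grow at most exponentially. We let $\N=\{0,1,\dots\}$. The constants implied by $\lesssim$ and $\asymp$ never depend on the functions, sequences or scales under consideration.

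The sub-Laplacian $\Ls=\sum_iX_i^*X_i$ generates a symmetric diffusion semigroup, whose kernel $p_t(x,y)$ is invariant under left translations. For every $t_0>0$ and every $J$,
\begin{equation}\label{gauss}
p_t(x,y)\gtrsim t^{-\frac d2}\e^{-c_1d_C(x,y)^2/t},\qquad
|X_Jp_t(\cdot,y)(x)|\lesssim t^{-\frac{d+|J|}2}\e^{-c_2d_C(x,y)^2/t}
\end{equation}
for $0<t\le t_0$, with $c_1$ independent of $t_0$. See~\cite[Lemma 3.1]{BPV1} for $t<1$; larger times follow by the semigroup law.

Let $\cS$ be the Fr\'echet algebra of smooth functions $\varphi$ such that $\e^{nd_C(\cdot,e)}X_J\varphi$ is bounded for all $n$ and $J$, and let $\cS'$ be its dual. If $u$ belongs to $\cS$ or to $\cS'$, then $t\mapsto\e^{-t\Ls}u$ is smooth on $[0,\infty)$ with values in the same space~\cite[Section 2]{Ca1}.

We denote by $(\eta_n)$ the partition of unity of~\cite[Section 2]{BPV2}. The $\eta_n$ are nonnegative, have uniformly bounded derivatives, and are supported in balls of radius $2$ and centres $x_n$ which have bounded overlap. By a \emph{cut-off} we mean a finite sum of distinct $\eta_n$'s.

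\subsection{Triebel--Lizorkin and Besov spaces}
Fix an integer $m\ge1$ such that $2m$ exceeds the modulus of every smoothness index under consideration, and put
\[
T_j=\e^{-4^{-j}\Ls},\qquad \Ls_0=\mathrm{Id},\qquad \Ls_j=(4^{-j}\Ls)^m\quad(j\ge1),\qquad W_j=\Ls_jT_j.
\]

\begin{definition}\label{spaces}
Let $\alpha\in\R$ and $q\in[1,\infty]$. By a \emph{space} we mean either $\cX=F^{p,q}_\alpha$ with $p\in(1,\infty)$, or $\cX=B^{p,q}_\alpha$ with $p\in[1,\infty]$. When $\alpha=0$ we require $p\in(1,\infty)$ and, in the Triebel--Lizorkin case, also $q\in(1,\infty)$. For a sequence of functions $b=(b_j)_{j\in\N}$ we set
\[
\|b\|_{[F^{p,q}_\alpha]}=\big\|\,\|(2^{j\alpha}b_j)_j\|_{\ell^q}\big\|_p,\qquad
\|b\|_{[B^{p,q}_\alpha]}=\big\|(2^{j\alpha}\|b_j\|_p)_j\big\|_{\ell^q}.
\]
The space $\cX$ consists of the $u\in\cS'$ for which $\|u\|_\cX=\|(W_ju)_j\|_{[\cX]}$ is finite. We write $\cX'$ for the space of the same type with indices $p',q',-\alpha$.
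\end{definition}

For $\alpha\ge0$ this is the discretized form of the norms in~\cite{BPV1,BPV2}, cf.~\cite[Theorems 4.1 and 4.2]{BPV1}, and $F^{p,2}_\alpha$ is the Sobolev space $L^p_\alpha$~\cite[Theorem 5.2]{BPV1}. Negative $\alpha$ gives the dual scale, by Lemma~\ref{dec}~(3) below.

\subsection{Dyadic cubes and regular functions}
Christ's construction~\cite{Ch}, see~\cite{CMM} for locally doubling spaces, gives nested partitions $\cD_j$, $j\in\N$, of $G$ (up to a null set) into \emph{cubes} $Q$ of diameter $\lesssim2^{-j}$ and measure $\asymp2^{-jd}$. The ratio $1/2$ is obtained by repeating generations, so we regard the generation $j(Q)$ as part of the datum $Q$. We write $R\preceq Q$ if $R\subseteq Q$ and $j(R)\ge j(Q)$.

Let $\E_j$ be the conditional expectation with respect to $\cD_j$. A sequence $b=(b_j)$ is \emph{adapted} if each $b_j$ is nonnegative and takes a constant value $b_Q$ on every $Q\in\cD_j$. It is \emph{finite} if only finitely many $b_Q$ are nonzero. For every space $\cX$, every sequence of functions $b$ and all $t_j>0$,
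\begin{equation}\label{stein}
\|(\e^{-t_j\Ls}b_j)\|_{[\cX]}+\|(\E_jb_j)\|_{[\cX]}\lesssim\|b\|_{[\cX]}.
\end{equation}
This is clear for Besov spaces. In $L^p(\ell^\infty)$ it follows from the maximal theorems of Stein~\cite{St} and Doob, in $L^p(\ell^1)$ by duality, and in $L^p(\ell^q)$ by interpolation.

For a smooth function $u$ we define the function
\[
|u|_j=\max_{|J|\le4m}2^{-j|J|}|X_Ju|.
\]
It decreases in $j$, and $|uv|_j\lesssim|u|_j|v|_j$. The symbol $\Gamma_j$ stands for $\e^{-c4^{-j}\Ls}$, where $c\ge1$ is independent of $j$ and may increase from one occurrence to the next. By~\eqref{gauss}, every kernel bounded by $2^{jd}\exp(-\epsilon4^jd_C^2+C2^jd_C)$ is dominated by a multiple of the kernel of $\Gamma_j$. Hence, for $w\ge0$, $t\asymp4^{-j}$ and fixed $k$,
\begin{equation}\label{Gamma}
\begin{gathered}
\E_jw\lesssim\Gamma_jw,\qquad \Gamma_jw\lesssim\E_j\Gamma_jw,\qquad \Gamma_jw\lesssim\Gamma_j\E_jw,\\
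|(4^{-j}\Ls)^k\e^{-t\Ls}u|_j\lesssim\Gamma_j|u|.
\end{gathered}
\end{equation}

We call a smooth function $v>0$ \emph{$j$-regular} if $|v|_j\le Cv$; the constant $C$ will always be uniform. A sum of any number of functions which are $k$-regular for various $k\le j$ is $j$-regular, with the same constant. Products of two $j$-regular functions, and reciprocals, are $j$-regular. Integration along horizontal curves gives $v(y)\le\e^{C'2^jd_C(x,y)}v(x)$, so that
\begin{equation}\label{harnack}
v\asymp\E_jv,\qquad \Gamma_j(vw)\lesssim v\,\Gamma_jw\quad(w\ge0),\qquad \Gamma_jv\lesssim v.
\end{equation}
Moreover, by the chain rule, for $\varkappa\in\R$,
\begin{equation}\label{chain}
|\Psi^{(k)}(t)|\lesssim t^{\varkappa-k}\quad(t>0,\ 0\le k\le4m)\qquad\Longrightarrow\qquad|\Psi(v)|_j\lesssim v^\varkappa.
\end{equation}
Regular majorants are produced by a version of Rubio de Francia's iteration.

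\begin{lemma}\label{major}
For $w\ge0$ in some $L^p$, let $R_jw=\int_1^\infty\e^{-t}\,\e^{-t4^{-j}\Ls}w\,dt$. Then $R_jw$ is $j$-regular unless $w=0$, and $\E_jw\lesssim R_jw$. Moreover $\|(R_jb_j)\|_{[\cX]}\lesssim\|b\|_{[\cX]}$.
\end{lemma}

\begin{proof}
Factor $T_j$ out of the semigroup and use~\eqref{Gamma} to get
\[
|R_jw|_j\lesssim\int_1^\infty\e^{-t}\,\e^{-(t-1+c)4^{-j}\Ls}w\,dt\le\e^{c-1}R_jw.
\]
The second claim follows from the lower bound in~\eqref{gauss}, applied for $t\in[1,2]$ in the integral. The third follows from~\eqref{stein}.
\end{proof}

\begin{lemma}\label{dec}
Let $\cX$ be a space of smoothness $\alpha$.
\begin{itemize}
\item[\rm(1)] Every $u\in\cS'$ can be written as $u=\sum_ju_j$, with $u_j=\Ls_jU_j$ and partial sums $S_ju=u_0+\dots+u_j$, in such a way that
\[
|U_j|_j+|u_j|_j\lesssim\Gamma_j|W_ju|,\qquad |S_ju|_j\lesssim\Gamma_j|T_ju|.
\]
If $u\in\cS$, then $U_j\in\cS$ and the series converges in $\cS$.
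\item[\rm(2)] For finitely many $U_j\in\cS$ one has $\|\sum_j\Ls_jU_j\|_\cX\lesssim\|(|U_j|_j)\|_{[\cX]}$. If $\alpha>0$, the same bound holds for $\|\sum_jU_j\|_\cX$.
\item[\rm(3)] For $u\in\cS'$ one has $\|u\|_\cX\asymp\sup\{|\av{u,h}|\colon h\in\cS,\ \|h\|_{\cX'}\le1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P(z)=\sum_{k<2m}z^k/k!$, $S_j=P(3\cdot4^{-j}\Ls)T_j^3$ and $S_{-1}=0$. The derivative of $P(z)\e^{-z}$ is $-z^{2m-1}\e^{-z}/(2m-1)!$. Hence $S_j-S_{j-1}=W_j\Theta_jW_j$, where
\[
\Theta_0=P(3\Ls)T_0,\qquad \Theta_j=\frac1{(2m-1)!}\int_3^{12}t^{2m-1}\e^{-(t-2)4^{-j}\Ls}\,dt\quad(j\ge1).
\]
Thus (1) holds with $U_j=T_j\Theta_jW_ju$, by~\eqref{Gamma}.

If $j\le k$, then $|W_k\Ls_jU_j|=|T_k\Ls_k\Ls_jU_j|\lesssim4^{-m(k-j)}T_k|U_j|_j$. If $j>k$, we let $\Ls_j$ act on the kernel of $W_k$ and obtain $|W_k\Ls_jU_j|\lesssim4^{-m(j-k)}\Gamma_k|U_j|$. Summing over $j-k$ by means of~\eqref{stein} and $2m>|\alpha|$, we get the first half of (2). Without $\Ls_j$ the first estimate is unchanged, while the second loses the factor $4^{-m(j-k)}$, which is not needed when $\alpha>0$.

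Finally, $\av{u,h}=\sum_j\int W_ju\cdot\Theta_jW_jh$, so $|\av{u,h}|\lesssim\|u\|_\cX\|h\|_{\cX'}$. Conversely, take finitely many bounded and compactly supported $c_j$. Then $\sum_j\int W_ju\cdot c_j=\av{u,h}$ with $h=\sum_j\Ls_jT_jc_j\in\cS$, and $\|h\|_{\cX'}\lesssim\|c\|_{[\cX']}$ by (2). The duality of mixed norms gives (3).
\end{proof}

\subsection{Pointwise multipliers}
\begin{definition}
We denote by $M(\cX,\cY)$ the set of $f\in\cS'$ such that $\|fg\|_\cY\le C\|g\|_\cX$ for all $g\in\cS$. Its norm is the least such $C$.
\end{definition}

By Lemma~\ref{dec}~(3), $\|f\|_{M(\cX,\cY)}\asymp\|f\|_{\cX,\cY'}$, where
\[
\|f\|_{\cX,\cZ}=\sup\{|\av{f,gh}|\colon g,h\in\cS,\ \|g\|_\cX\le1,\ \|h\|_\cZ\le1\}.
\]
This quantity is symmetric in $\cX$ and $\cZ$.

When $\cX$ and $\cY$ have positive smoothness, the inequality extends to all $g\in\cX$ with the product taken almost everywhere, so our definition agrees with that of~\cite{BPV2}. Indeed, $f$ is then locally integrable. If the cut-offs $\chi_n$ increase to $1$, the functions $g_n=\chi_nS_ng$ are bounded in $\cX$ by Lemma~\ref{dec} and tend to $g$ almost everywhere. The $fg_n$ are bounded in $\cY$, hence in some $L^\varrho$ with $\varrho>1$. They therefore tend to $fg$ in $\cS'$, and Lemma~\ref{dec}~(3) applies.

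\section{Multipliers between two arbitrary spaces}\label{Sec:main}

To $f\in\cS'$ we attach the adapted sequences
\[
a_j=\E_j|W_jf|,\qquad \sigma_j=\E_j|T_jf|.
\]
Write $(Ib)_j=b_0+\dots+b_j$. For an adapted sequence $\omega$ and two spaces $\cX$, $\cZ$, let
\[
D(\omega;\cX,\cZ)=\sup\sum_j\int\omega_j\,b_j\,c_j,\qquad
H(\omega;\cX,\cZ)=\sup\sum_j\int\omega_j\,(Ib)_j\,c_j,
\]
where the suprema are over adapted $b,c$ with $\|b\|_{[\cX]}\le1$ and $\|c\|_{[\cZ]}\le1$. By monotone convergence, finite sequences suffice. Clearly $D\le H$. By duality and~\eqref{stein}, $D(\omega;\cX,\cY')$ and $H(\omega;\cX,\cY')$ are comparable to the best constants in
\[
\|(\omega_jb_j)\|_{[\cY]}\le C\|b\|_{[\cX]}\qquad\text{and}\qquad\|(\omega_j(Ib)_j)\|_{[\cY]}\le C\|b\|_{[\cX]}
\]
for adapted $b$. The main result of this section is the following.

\begin{theorem}\label{main}
Let $\cX$ and $\cY$ be spaces of smoothness $\alpha$ and $\beta$, with $(\alpha,\beta)\neq(0,0)$. If $\alpha\le0\le\beta$, then $M(\cX,\cY)=\{0\}$. Otherwise, for every $f\in\cS'$,
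\[
\|f\|_{M(\cX,\cY)}\asymp D(\sigma;\cX,\cY')+\one_{\alpha>0}\,H(a;\cX,\cY')+\one_{\beta<0}\,H(a;\cY',\cX).
\]
\end{theorem}

A term whose indicator vanishes is to be omitted. In the rest of the section $\cZ=\cY'$, and $\gamma=-\beta$ is its smoothness.

\subsection{Sufficiency}
Put $a_j^\sharp=\E_j\Gamma_j|W_jf|$ and $\sigma_j^\sharp=\E_j\Gamma_j|T_jf|$, with a fixed and sufficiently large constant in $\Gamma_j$. For any two spaces,
\begin{equation}\label{sharp}
H(a^\sharp;\cX,\cZ)\lesssim H(a;\cX,\cZ),\qquad D(\sigma^\sharp;\cX,\cZ)\lesssim D(\sigma;\cX,\cZ).
\end{equation}
Indeed, if $b,c$ are adapted and $k\le j$, then Lemma~\ref{major} and~\eqref{harnack} give
\[
\int a_j^\sharp b_kc_j=\int|W_jf|\,\Gamma_j(b_kc_j)\lesssim\int|W_jf|\,R_kb_k\,R_jc_j\asymp\int a_j\,\E_kR_kb_k\,\E_jR_jc_j,
\]
and the same computation applies to $\sigma^\sharp$.

\begin{proposition}\label{suff}
For any two spaces, and for both $\omega=\sigma$ and $\omega=Ia^\sharp$,
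\[
\|f\|_{\cX,\cZ}\lesssim D(\omega;\cX,\cZ)+H(a;\cX,\cZ)+H(a;\cZ,\cX).
\]
\end{proposition}

\begin{proof}
Let $g,h\in\cS$ have norm at most $1$ in $\cX$ and $\cZ$ respectively. Decompose $f=\sum f_k$, $g=\sum g_i$ and $h=\sum h_l$ by Lemma~\ref{dec}~(1). Set
\[
b_i=\E_i\Gamma_i|W_ig|,\qquad c_l=\E_l\Gamma_l|W_lh|,\qquad \tilde c_k=\E_k\sum_l4^{-m|k-l|}c_l,
\]
and define $\tilde b$ in the same way. By~\eqref{stein}, $b,\tilde b$ have norm $\lesssim1$ in $[\cX]$, and $c,\tilde c$ have norm $\lesssim1$ in $[\cZ]$. By the Banach--Steinhaus theorem,
\[
\av{f,gh}=\lim_n\int S_nf\,S_ng\,S_nh=\lim_n\sum_{k,i,l\le n}\int f_k\,g_i\,h_l.
\]
In each term we integrate by parts in the factor $u_j=\Ls_jU_j$ of largest index, using
\[
\Big|\int u_j\varphi\Big|=\Big|\int U_j\,\Ls_j\varphi\Big|\lesssim4^{-m(j-j')}\int|U_j|\,|\varphi|_{j'},\qquad j'\le j.
\]
If $i<k$ and $i\le l$, this gives $|\int f_kg_ih_l|\lesssim4^{-m|k-l|}\int a_k^\sharp b_ic_l$. The sum of these terms is
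\[
\lesssim\sum_k\int a^\sharp_k(Ib)_k\tilde c_k\lesssim H(a;\cX,\cZ)
\]
by~\eqref{sharp}. The terms with $l<k$ and $l<i$ are bounded in the same way by $H(a;\cZ,\cX)$.

In the remaining terms $k\le j:=\min(i,l)$, and we first sum over $k$. Let $\omega'$ be either $\sigma^\sharp$ or $Ia^\sharp$. Then $|S_jf|_j\lesssim\omega_j'$, whence
\[
\Big|\int S_jf\,g_ih_l\Big|\lesssim4^{-m|i-l|}\int\omega_j'\,b_ic_l.
\]
The sum over $i,l$ is $\lesssim\sum_j\int\omega_j'(b_j\tilde c_j+\tilde b_jc_j)\lesssim D(\omega';\cX,\cZ)$, and~\eqref{sharp} concludes the proof.
\end{proof}

\begin{lemma}\label{redundant}
If $\alpha>0\ge\gamma$, then $H(a;\cZ,\cX)\lesssim H(a;\cX,\cZ)$.
\end{lemma}

\begin{proof}
Write $H=H(a;\cX,\cZ)$, and let $b,c$ be adapted with $\|b\|_{[\cX]},\|c\|_{[\cZ]}\le1$. It suffices to find $\epsilon>0$ such that
\[
\Sigma_n:=\sum_j\int a_{j+n}\,b_{j+n}\,c_j\lesssim2^{-n\epsilon}H,\qquad n\in\N.
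\]
The shifted sequence $(c_{j-n})_{j\ge n}$ is adapted and has norm at most $2^{n\gamma}$. Since $D\le H$, this settles the case $\gamma<0$.

Let $\gamma=0$. Put $b_j'=2^{n\alpha/2}\E_jb_{j+n}$ and $A_j=\{b_{j+n}>b'_j\}$. Then $\|b'\|_{[\cX]}\lesssim2^{-n\alpha/2}$ and $\E_j\one_{A_j}\le2^{-n\alpha/2}$, and $A_j$ is a union of cubes of $\cD_{j+n}$. Outside $A_j$ we have $b_{j+n}\le(Ib')_{j+n}$. Therefore
\[
\Sigma_n\lesssim H\big(2^{-n\alpha/2}+\|(c_j\one_{A_j})\|_{[\cZ]}\big).
\]
By Definition~\ref{spaces}, we can pick $\varrho>1$ smaller than the integrability index of $\cY$ and, in the Triebel--Lizorkin case, smaller than its second index too. For $y_j\ge0$, H\"older's inequality gives
\[
\sum_j\int c_j\one_{A_j}y_j\le2^{-n\alpha/(2\varrho')}\sum_j\int c_j(\E_jy_j^\varrho)^{1/\varrho}\lesssim2^{-n\alpha/(2\varrho')}\|y\|_{[\cY]},
\]
where the last step uses~\eqref{stein} with the exponents divided by $\varrho$. Thus $\|(c_j\one_{A_j})\|_{[\cZ]}\lesssim2^{-n\alpha/(2\varrho')}$.
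\end{proof}

\subsection{Necessity}
\begin{proposition}\label{necH}
If $\alpha>0$, then $H(a;\cX,\cZ)\lesssim\|f\|_{\cX,\cZ}$.
\end{proposition}

\begin{proof}
Let $b,c$ be finite adapted sequences which vanish for $j>n$. We may assume $b_0\ne0$. Put
\[
v_j=R_jb_j,\qquad u_j=v_0+\dots+v_j,\qquad u=u_n.
\]
Then $u_j$ is $j$-regular and $(Ib)_j\lesssim u_j\le u$. Choose unimodular functions $\phi_j$ with $\phi_jW_jf=|W_jf|$, and set $\varphi_j=T_j(\phi_ju_jc_j)\in\cS$. By~\eqref{Gamma} and~\eqref{harnack},
\begin{equation}\label{phij}
|\varphi_j|_j\lesssim u_j\,\Gamma_jc_j.
\end{equation}

Fix $\Phi\in C^\infty(\R)$ which equals $0$ on $(-\infty,1/2]$ and $1$ on $[1,\infty)$. For $i\in\mathbb Z$ let $\psi_i(t)=\Phi(2^{-i-1}t)-\Phi(2^{-i-2}t)$. Then $\supp\psi_i\subseteq[2^i,2^{i+2}]$ and $\sum_i\psi_i=1$ on $(0,\infty)$. Take cut-offs $\chi,\chi'$ with $\chi'=1$ on $\supp\chi$, and define
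\[
g_i=2^i\chi'\,\Phi(2^{-i}u),\qquad h_i=\sum_{j\le n}\Ls_j\big(2^{-i}\chi\,\psi_i(u_j)\,\varphi_j\big).
\]
Each $u_j$ is bounded above and below on $\supp\chi$. We let $i$ range over the finitely many integers for which some $\chi\psi_i(u_j)$ is nonzero. Since $\Ls_j$ is local, $h_i$ is supported in $\supp\chi\cap\{u\ge2^i\}$, where $g_i=2^i$. Hence
\begin{equation}\label{exact}
\sum_ig_ih_i=\sum_i2^ih_i=\sum_{j\le n}\Ls_j(\chi\varphi_j).
\end{equation}

Given signs $\varepsilon_i=\pm1$, let $g^\varepsilon=\sum_i\varepsilon_ig_i$ and $h^\varepsilon=\sum_i\varepsilon_ih_i$. We have $g^\varepsilon=\chi'\Psi(u)$, where $\Psi(t)=\sum_i\varepsilon_i2^i\Phi(2^{-i}t)$. This function satisfies $\Psi(0)=0$ and $|\Psi^{(k)}(t)|\lesssim t^{1-k}$ for each $k$, uniformly in the signs and in the range of $i$. With $u_{-1}=0$,
\[
g^\varepsilon=\sum_{j\le n}\chi'\big(\Psi(u_j)-\Psi(u_{j-1})\big)=\sum_{j\le n}\chi'v_j\int_0^1\Psi'(u_{j-1}+tv_j)\,dt.
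\]
The functions $u_{j-1}+tv_j$ are $j$-regular uniformly in $t\in(0,1]$. By~\eqref{chain} with $\varkappa=0$, the $j$-th summand $U_j$ satisfies $|U_j|_j\lesssim v_j$. As $\alpha>0$, Lemma~\ref{dec}~(2) gives $\|g^\varepsilon\|_\cX\lesssim\|b\|_{[\cX]}$.

Similarly $h^\varepsilon=\sum_j\Ls_j(\chi\,\Xi(u_j)\varphi_j)$, where $\Xi=\sum_i\varepsilon_i2^{-i}\psi_i$. By~\eqref{chain} with $\varkappa=-1$ we have $|\Xi(u_j)|_j\lesssim u_j^{-1}$. Then~\eqref{phij} and Lemma~\ref{dec}~(2) give $\|h^\varepsilon\|_\cZ\lesssim\|c\|_{[\cZ]}$.

The mean of $g^\varepsilon h^\varepsilon$ over all choices of signs is the function in~\eqref{exact}. Consequently
\[
\Big|\Big\langle f,\sum_j\Ls_j(\chi\varphi_j)\Big\rangle\Big|\lesssim\|f\|_{\cX,\cZ}\|b\|_{[\cX]}\|c\|_{[\cZ]},
\]
uniformly in $\chi$. When $\chi$ increases to $1$, the left hand side tends to
\[
\sum_j\int|W_jf|\,u_jc_j\gtrsim\sum_j\int a_j(Ib)_jc_j.\qedhere
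\]
\end{proof}

\begin{proposition}\label{necD}
If $\alpha>0$, then $D(\sigma;\cX,\cZ)\lesssim\|f\|_{\cX,\cZ}$.
\end{proposition}

\begin{proof}
Let $k_j(x,y)$ be the kernel of $W_j$, which is real and symmetric. By left invariance, $\kappa_j=2^{-jd}\int k_j(x,y)^2\,dy$ does not depend on $x$. We claim that $\kappa_j\gtrsim1$.

Let $\pi=p_{4^{-j}}(\cdot,e)$, so that $\kappa_j=2^{-jd}\|\Ls_j\pi\|_2^2$. Recall that $\|p_t(\cdot,e)\|_2^2=p_{2t}(e,e)\asymp t^{-d/2}$ for $t\le1$. Hence there is $N$ such that $\|T_j^N\pi\|_2\le\|\pi\|_2/2$ for all large $j$. For these $j$, the spectral theorem gives
\[
\tfrac12\|\pi\|_2\le\|\pi-T_j^N\pi\|_2\le N\|4^{-j}\Ls\pi\|_2\le N\|\pi\|_2^{1-1/m}\|\Ls_j\pi\|_2^{1/m},
\]
whence $\kappa_j\gtrsim1$. Each of the finitely many remaining $\kappa_j$ is positive, because $\pi$ is not constant. This proves the claim.

Let $b,c$ be finite adapted sequences, and consider only those $j$ for which $b_jc_j\ne0$. Put $v_j=R_jb_j$, $w_j=R_jc_j$ and $\varphi_j=T_j(\phi_jb_jc_j)$, where now $\phi_j$ is unimodular and $\phi_jT_jf=|T_jf|$. Then $|\varphi_j|_j\lesssim v_jw_j$.

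Let $K$ be a finite union of cubes of $\cD_0$. For the cubes $Q\subseteq K$, choose independently random signs $\varepsilon_Q$ and uniformly distributed points $y_Q\in Q$. Define
\begin{align*}
g&=\sum_j\frac{\varphi_j}{\kappa_j}\sum_{Q\in\cD_j,\,Q\subseteq K}\varepsilon_Q\frac{|Q|}{w_j(y_Q)}\,k_j(\cdot,y_Q),\\
h&=\sum_j\Ls_j\sum_{Q\in\cD_j,\,Q\subseteq K}\varepsilon_Q\,2^{-jd}w_j(y_Q)\,p_{4^{-j}}(\cdot,y_Q).
\end{align*}
By~\eqref{gauss} and~\eqref{harnack}, the quantities $|\cdot|_j$ of the two inner sums are $\lesssim\Gamma_j(w_j^{-1})\lesssim w_j^{-1}$ and $\lesssim\Gamma_jw_j\lesssim w_j$ respectively. Thus $\|g\|_\cX\lesssim\|b\|_{[\cX]}$ and $\|h\|_\cZ\lesssim\|c\|_{[\cZ]}$ by Lemma~\ref{dec}~(2). The expectation of $gh$ is
\[
\sum_j\frac{\varphi_j}{\kappa_j}\,2^{-jd}\int_Kk_j(\cdot,y)^2\,dy,
\]
which tends to $\sum_j\varphi_j$ in $\cS$ as $K$ increases to $G$. Since $\av{f,\sum_j\varphi_j}=\sum_j\int\sigma_jb_jc_j$, the statement follows.
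\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\max(\alpha,\gamma)>0$, combine Propositions~\ref{suff}, \ref{necH} and~\ref{necD} with Lemma~\ref{redundant}, exchanging $\cX$ and $\cZ$ where needed.

Otherwise we may assume by symmetry that $\alpha\le0$ and $\gamma<0$. A multiplier $f$ remains one if $\alpha$ is raised to some $\alpha_1\in(0,-\gamma)$. Apply Proposition~\ref{necD} to the new pair, with $b_j=c_j=\one_K$ for a single $j$ and $K$ as above. This gives $\int_K|T_jf|\le C_{K,f}\,2^{j(\alpha_1+\gamma)}\to0$, so $f=0$.
\end{proof}

\subsection{The case $\alpha>d/p$}
In this range the first Hardy inequality only involves the unit scale. Let $p$ be the integrability index of $\cX$, and put
\[
N(f)=\sup\Big\{\Big\|\sum_nz_n\eta_nf\Big\|_\cY\colon(z_n)\text{ finitely supported},\ \|(z_n)\|_{\ell^p}\le1\Big\}.
\]

\begin{corollary}\label{super}
Suppose that $\alpha>d/p$, or that $\cX=B^{p,1}_{d/p}$ with $p<\infty$. Then $H(a;\cX,\cY')$ may be replaced by $N(f)$ in Theorem~\ref{main}. If $\cY=\cX$, then $\|f\|_{M(\cX,\cX)}\asymp N(f)$. If in addition $\cX=F^{p,q}_\alpha$ or $q\ge p$, then $\|f\|_{M(\cX,\cX)}\asymp\sup_n\|\eta_nf\|_\cX$.
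\end{corollary}

\begin{proof}
Lemma~\ref{dec}~(2) gives $N(f)\lesssim\|f\|_{M(\cX,\cY)}$. For adapted $b$, every $(Ib)_j$ is bounded by $\sum_{Q\in\cD_0}\one_Q\sum_k\sup_Qb_k$. The $L^p$ norm of this function is $\lesssim\sum_k2^{kd/p}\|b_k\|_p\lesssim\|b\|_{[\cX]}$. To estimate $H(a;\cX,\cZ)$ we may therefore take $b=(b_0,0,0,\dots)$.

In the proof of Proposition~\ref{necH} we then have $u=v_0$. The function $\tilde u=\sum_nu(x_n)\eta_n$ is $0$-regular and comparable to $u$. Hence $g^\varepsilon=\varphi\sum_nz_n\eta_n$, where $\varphi=\chi'\Psi(u)/\tilde u$, and $z_n=u(x_n)$ if $\eta_n\chi'\neq0$, $z_n=0$ otherwise. Here $|\varphi|_0\lesssim1$, and $\|(z_n)\|_{\ell^\varrho}\lesssim\|b_0\|_\varrho$ for all $\varrho\in[1,\infty]$. Since $|T_j\varphi|\lesssim1$ and $|W_j\varphi|\lesssim4^{-mj}$, Proposition~\ref{suff} shows that $\|\varphi\|_{M(\cZ,\cZ)}\lesssim1$. So $|\av{f,g^\varepsilon h^\varepsilon}|\lesssim N(f)\|b_0\|_p\|c\|_{[\cZ]}$, and that proof yields $H(a;\cX,\cZ)\lesssim N(f)$.

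If $\cY=\cX$, then $D(\sigma;\cX,\cX')\le\|f\|_\infty\lesssim\sup_n\|\eta_nf\|_\cX\le N(f)$, because $\cX\hookrightarrow L^\infty$. Under the last assumption, Minkowski's inequality gives
\[
\|(a_jb_0)\|_{[\cX]}\lesssim\|b_0\|_p\sup_{Q\in\cD_0}\|(a_j\one_Q)\|_{[\cX]}.
\]
It is then enough to take $b_0=\one_Q$ above. In that case $\|(z_n)\|_{\ell^1}\lesssim1$, and $N(f)$ can be replaced by $\sup_n\|\eta_nf\|_\cX$.
\end{proof}

\section{Multipliers between Triebel--Lizorkin spaces}\label{Sec:F}

From now on $\cX$ has indices $p,q,\alpha$ and $\cY$ has indices $r,s,\beta$. We set
\[
\theta=\alpha-\beta-d\Big(\frac1p-\frac1r\Big)_+,\qquad \frac1\tau=\Big(\frac1r-\frac1p\Big)_+,\qquad w_{\alpha,p}(Q)=\big(2^{j(Q)\alpha}|Q|^{1/p}\big)^{-p'}.
\]
Let $p,r\in(1,\infty)$, and let $w,\mu$ be nonnegative functions of the cubes. If $p\le r$ we define the testing constant
\[
\cT_{p,r}(w,\mu)=\sup_{Q\colon\mu(Q)>0}\ \mu(Q)^{-1/r'}\Big(\sum_{R\preceq Q}w(R)\mu(R)^{p'}\Big)^{1/p'}.
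\]
If $r<p$ we use instead the Wolff-type energy
\[
\cT_{p,r}(w,\mu)=\bigg(\sum_Qw(Q)\mu(Q)^{p'}\Big(\sum_{R\succeq Q}w(R)\mu(R)^{p'-1}\Big)^{\tau/p'-1}\bigg)^{1/\tau}.
\]
In both cases $\cT_{p,r}(w,\mu)=\infty$ if $\mu$ takes an infinite value.

\begin{theorem}\label{teoF}
Let $\cX=F^{p,q}_\alpha$ and $\cY=F^{r,s}_\beta$ be as in Definition~\ref{spaces}, with $(\alpha,\beta)\ne(0,0)$. For $f\in\cS'$ put
\[
\mu(Q)=\int_Q\big\|(2^{k\beta}a_k)_{k\ge j(Q)}\big\|_{\ell^s}^r,\qquad
\mu^*(Q)=\int_Q\big\|(2^{-k\alpha}a_k)_{k\ge j(Q)}\big\|_{\ell^{q'}}^{p'},
\]
\[
\mathcal K(f)=\one_{\alpha>0}\,\cT_{p,r}(w_{\alpha,p},\mu)+\one_{\beta<0}\,\cT_{r',p'}(w_{-\beta,r'},\mu^*).
\]
\begin{itemize}
\item[\rm(1)] If $\theta>0$, then $\|f\|_{M(\cX,\cY)}\asymp\mathcal K(f)$.
\item[\rm(2)] If $\theta=0$, and $p<r$ or $q\le s$, then $\|f\|_{M(\cX,\cY)}\asymp\mathcal K(f)+\|f\|_\tau$.
\item[\rm(3)] In all other cases $M(\cX,\cY)=\{0\}$.
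\end{itemize}
\end{theorem}

For $q=s=2$ the excluded pair is $(L^p,L^r)$, whose multipliers are given by H\"older's inequality and its converse. Thus the theorem completes the description of the multipliers between Sobolev spaces of any real orders.

\subsection{Two lemmas on the tree of cubes}
We shall use principal cubes for two different measures. Let $\av{\phi}_Q$ be the averages of a function $\phi\ge0$. The family $\cP$ of its \emph{principal cubes} is generated from $\cD_0$ as follows: the \emph{children} of $S\in\cP$ are the $\preceq$-maximal cubes $R\preceq S$ with $\av{\phi}_R>2\av{\phi}_S$. The \emph{corona} of $S$ consists of the cubes $R\preceq S$ which are not $\preceq$ any child of $S$. The coronas partition the set of cubes, and $\av\phi_R\le2\av\phi_S$ on the corona of $S$. The children of $S$ fill at most half of $S$. Since the averages grow geometrically,
\begin{equation}\label{principal}
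\sum_{S\in\cP}\av\phi_S\one_S\le2\cM\phi,
\end{equation}
where $\cM$ is the dyadic maximal operator.

The first lemma is a known form of the dyadic trace inequality, see~\cite{KS,ARS,COV}. We include its short proof. Let $\widehat Q=Q\times\{j(Q),j(Q)+1,\dots,\infty\}$.

\begin{lemma}\label{tree}
Let $p,r\in(1,\infty)$, and let $\nu$ be a measure on $G\times(\N\cup\{\infty\})$ such that $\mu(Q)=\nu(\widehat Q)$ is finite for all $Q$. The best constant $C$ in
\[
\Big\|\sum_Qw(Q)^{1/p'}z_Q\one_{\widehat Q}\Big\|_{L^r(\nu)}\le C\|(z_Q)\|_{\ell^p}
\]
is comparable to $\cT_{p,r}(w,\mu)$, with constants depending only on $p$ and $r$.
\end{lemma}

\begin{proof}
In this proof norms, averages and $\cM$ refer to $\nu$ and to the sets $\widehat Q$, any two of which are nested or disjoint. The dual inequality is
\begin{equation}\label{dual}
\sum_Qw(Q)\mu(Q)^{p'}\av\phi_Q^{p'}\le C^{p'}\|\phi\|_{r'}^{p'},\qquad\phi\ge0.
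\end{equation}
Write $\cT=\cT_{p,r}(w,\mu)$, and suppose first that $p\le r$. Taking $\phi=\one_{\widehat Q}$ gives $\cT\le C$. Conversely, sum over the coronas of $\phi$. Since $p'\ge r'$, the left hand side of~\eqref{dual} is at most
\[
(2\cT)^{p'}\sum_S\av\phi_S^{p'}\mu(S)^{p'/r'}\le(2\cT)^{p'}\Big(\sum_S\av\phi_S^{r'}\mu(S)\Big)^{p'/r'}\lesssim\cT^{p'}\|\phi\|_{r'}^{p'},
\]
by~\eqref{principal}.

Suppose now that $r<p$. Let $V=\sum_Qw(Q)\mu(Q)^{p'-1}\one_{\widehat Q}$ and $\rho=\tau/p'=(r'/p')'$. The left hand side of~\eqref{dual} is at most $\int V(\cM\phi)^{p'}d\nu$, so $C^{p'}\lesssim\|V\|_\rho$. Conversely, for $\psi\ge0$ take $\phi=(\cM\psi)^{1/p'}$. Then $\av\phi_Q^{p'}\ge\av\psi_Q$, and~\eqref{dual} gives $\int V\psi\,d\nu\lesssim C^{p'}\|\psi\|_{\rho'}$. Hence $C^{p'}\asymp\|V\|_\rho$. Finally, let $V_Q=\sum_{R\succeq Q}w(R)\mu(R)^{p'-1}$, and let $V_Q^-$ be the same sum without the term $R=Q$. By telescoping,
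\[
\|V\|_\rho^\rho=\sum_Q\mu(Q)\big(V_Q^\rho-(V_Q^-)^\rho\big)\asymp\sum_Qw(Q)\mu(Q)^{p'}V_Q^{\rho-1}=\cT^\tau.\qedhere
\]
\end{proof}

The second lemma is a version of the $L^r$ ``Pythagoras' theorem'' of H\"anninen and Hyt\"onen~\cite{HH}.

\begin{lemma}\label{pyth}
Let $\cP$ be a family of principal cubes for the Haar measure, and let $\cY=F^{r,s}_\beta$. For an adapted $\omega$, let $\omega^S$ be its restriction to the corona of $S$. Then $\|\omega\|_{[\cY]}^r\asymp\sum_{S\in\cP}\|\omega^S\|_{[\cY]}^r$.
\end{lemma}

\begin{proof}
The function $y_S=\|(2^{j\beta}\omega_j^S)_j\|_{\ell^s}$ vanishes outside $S$ and takes a constant value $z_{S'}$ on each child $S'$ of $S$. It suffices to show that
\[
\Big\|\sum_Sy_S\Big\|_r^r\lesssim\sum_S\|y_S\|_r^r\lesssim\big\|\sup_Sy_S\big\|_r^r.
\]
Let $A_S$ be the part of $S$ outside its children. These sets are pairwise disjoint, and $|A_S|\ge|S|/2$. We have $y_S=y_S\one_{A_S}+\sum_{S'}z_{S'}\one_{S'}$, the sum being over the children of $S$. The second inequality follows because $z_{S'}^r|S'|\le2\int_{A_{S'}}y_S^r$. For the first, note that $\int\phi\sum_{S'}z_{S'}\one_{S'}\le2\sum_{S'}z_{S'}\int_{A_{S'}}\cM\phi$ for $\phi\ge0$, where $S'$ now runs over all children. By duality, $\|\sum z_{S'}\one_{S'}\|_r^r\lesssim\sum z_{S'}^r|S'|$. The remaining functions $y_S\one_{A_S}$ have disjoint supports.
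\end{proof}

\subsection{Evaluation of $H$ and $D$}
Let $\cX=F^{p,q}_\alpha$ and $\cY=F^{r,s}_\beta$. Given a finite adapted $b$, let $\cP$ be the principal cubes of $B=\sup_j2^{j\alpha}b_j$. For $R$ in the corona of $S$ we have $2^{j(R)\alpha}b_R\le\av B_R\le2\av B_S$. By~\eqref{principal},
\begin{equation}\label{BS}
\Big(\sum_S\av B_S^p|S|\Big)^{1/p}\le\Big\|\sum_S\av B_S\one_S\Big\|_p\lesssim\|B\|_p\le\|b\|_{[\cX]}.
\end{equation}
By Lemma~\ref{pyth}, for every adapted $\omega$,
\begin{equation}\label{diag}
\|(\omega_jb_j)\|_{[\cY]}^r\lesssim\sum_S\av B_S^r\int_S\big\|(2^{j(\beta-\alpha)}\omega_j)_{j\ge j(S)}\big\|_{\ell^s}^r.
\end{equation}

\begin{proposition}\label{evalH}
Suppose $\alpha>0$. Let $a$ be any adapted sequence, and define $\mu$ as in Theorem~\ref{teoF}. Then $H(a;\cX,\cY')\asymp\cT_{p,r}(w_{\alpha,p},\mu)$. If $\theta>0$, then also $D(Ia;\cX,\cY')\lesssim H(a;\cX,\cY')$.
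\end{proposition}

\begin{proof}
Write $H=H(a;\cX,\cY')$. If some $\mu(Q)$ is infinite, so is $H$, as one sees by taking $b$ supported on the single cube $Q$. Otherwise, let $A_j=\|(2^{k\beta}a_k)_{k\ge j}\|_{\ell^s}^r$. Let $\nu$ have density $A_j-A_{j+1}$ on $G\times\{j\}$ and $\lim_jA_j$ on $G\times\{\infty\}$, so that $\nu(\widehat Q)=\mu(Q)$. Put $\widehat b=\sum_Qb_Q\one_{\widehat Q}$. By Lemma~\ref{tree}, $\cT_{p,r}(w_{\alpha,p},\mu)$ is comparable to the best constant in
\begin{equation}\label{trace}
\|\widehat b\|_{L^r(\nu)}\le C\|b\|_{[F^{p,p}_\alpha]}.
\end{equation}

Given a finite adapted $b$, define $c_S=2^{-j(S)\alpha}\av B_S$ for $S\in\cP$, and $c_Q=0$ for the other cubes. Since $\alpha>0$, the sum of the $b_R$ along a chain in the corona of $S$ is $\lesssim c_S$. Together with~\eqref{BS}, this gives
\[
Ib\lesssim Ic,\qquad \widehat b\lesssim\widehat c,\qquad \|c\|_{[F^{p,1}_\alpha]}\lesssim\|b\|_{[F^{p,\infty}_\alpha]}.
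\]
The first statement will therefore follow from $\|(a_j(Ic)_j)\|_{[\cY]}\asymp\|\widehat c\|_{L^r(\nu)}$.

On the corona of $S$, the sequence $Ic$ takes the constant value $g_S=\sum_{S'\succeq S}c_{S'}$. Put $\delta_S=g_S^r-(g_S-c_S)^r$, so that $g_S^r=\sum_{S'\succeq S}\delta_{S'}$. Two applications of Lemma~\ref{pyth} yield
\[
\|(a_j(Ic)_j)\|_{[\cY]}^r\asymp\sum_Sg_S^r\|a^S\|_{[\cY]}^r=\sum_{S'}\delta_{S'}\sum_{S\preceq S'}\|a^S\|^r_{[\cY]}\asymp\sum_{S'}\delta_{S'}\mu(S')=\|\widehat c\|^r_{L^r(\nu)},
\]
as required.

Now let $\theta>0$, and put $a'_k=2^{k(\beta-\alpha)}a_k$. We have $\sum_Qb_Q^r\mu(Q)\le\|\widehat b\|^r_{L^r(\nu)}$. As $\alpha>0$, inequality~\eqref{trace} with $b_Q=2^{-j(Q)\alpha}z_Q$ thus implies
\begin{equation}\label{single}
\Big(\sum_Qz_Q^r\int_Q\|(a_k')_{k\ge j(Q)}\|_{\ell^s}^r\Big)^{1/r}\lesssim H\Big(\sum_Qz_Q^p|Q|\Big)^{1/p},\qquad z_Q\ge0.
\end{equation}
We apply~\eqref{diag} with $\omega=Ia$. Since $\alpha>\beta$, Young's inequality gives
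\[
\big\|(2^{j(\beta-\alpha)}(Ia)_j)_{j\ge j(S)}\big\|_{\ell^s}\lesssim\|(a'_k)_{k\ge j(S)}\|_{\ell^s}+\sum_{n=1}^{j(S)}2^{-n(\alpha-\beta)}a'_{j(S)-n}.
\]
By~\eqref{single} and~\eqref{BS}, the first term contributes $\lesssim H\|b\|_{[\cX]}$ to $\|(\omega_jb_j)\|_{[\cY]}$. For the term of index $n$, let $\cP_n(Q)$ be the set of principal cubes $S\preceq Q$ with $j(S)=j(Q)+n$, and use~\eqref{single} with
\[
z_Q^r=\frac1{|Q|}\sum_{S\in\cP_n(Q)}\av B_S^r|S|.
\]
By H\"older's inequality if $r\le p$, and by $\ell^p\hookrightarrow\ell^r$ if $p<r$,
\[
z_Q^p|Q|\lesssim2^{ndp(1/p-1/r)_+}\sum_{S\in\cP_n(Q)}\av B_S^p|S|.
\]
This term therefore contributes $\lesssim2^{-n\theta}H\|b\|_{[\cX]}$, and we can sum over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teoF}]
If $\alpha\le0\le\beta$, then $\theta<0$ and $M(\cX,\cY)=\{0\}$ by Theorem~\ref{main}. Otherwise, Theorem~\ref{main} and Proposition~\ref{evalH}, applied also to the pair $(\cY',\cX')$, give
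\[
\|f\|_{M(\cX,\cY)}\asymp\mathcal K(f)+D,\qquad D=D(\sigma;\cX,\cY').
\]

Let $\theta>0$. Since $\theta$ is the same for $(\cY',\cX')$, we may assume $\alpha>0$. By Proposition~\ref{evalH} and~\eqref{sharp}, $D(Ia^\sharp;\cX,\cY')\lesssim H(a;\cX,\cY')$. Proposition~\ref{suff} with $\omega=Ia^\sharp$ and Lemma~\ref{redundant} then give (1).

Testing $D$ on a single generation, we find
\begin{equation}\label{onegen}
\|\sigma_j\|_\tau\lesssim2^{j\theta}D.
\end{equation}
Moreover $|T_j^2f|\lesssim\Gamma_j\sigma_j$ by~\eqref{Gamma}, $T_j^2f\to f$, and $\tau>1$. If $D$ is finite, it follows that $f=0$ when $\theta<0$, and that $\|f\|_\tau\lesssim D$ when $\theta=0$.

Let $\theta=0$ and $p<r$. Then~\eqref{diag} with $\omega=1$ gives
\[
\|b\|_{[\cY]}^r\lesssim\sum_S\big(\av B_S^p|S|\big)^{r/p}\lesssim\|b\|_{[\cX]}^r,
\]
so $D\lesssim\|f\|_\infty$. Let $\theta=0$ and $r\le p$, so that $\alpha=\beta$. If $q\le s$, then $D\le\|\sup_j\sigma_j\|_\tau\lesssim\|f\|_\tau$ by the maximal theorems. This proves (2). If $q>s$, take $b_j=2^{-j\alpha}\one_K$ and $c_j=2^{j\alpha}\one_K$ for $j<n$, where $K$ is a finite union of cubes of $\cD_0$. For finite $D$ we get
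\[
\sum_{j<n}\int_K|T_jf|\le C_KD\,n^{1/q+1/s'}=o(n).
\]
Hence $f=0$, which completes the proof of (3).
\end{proof}

\section{Multipliers between Besov spaces}\label{Sec:B}

For Besov spaces the index $q$ does not disappear from the Hardy inequality. The same quantities $\cT_{p,r}$ still apply, once the generations are given scalar weights. For $\xi,\zeta\in(0,\infty)^{n+1}$, indexed by $0,\dots,n$ and extended by zero, put
\[
w_\xi(Q)=\xi_{j(Q)}^{p'}\,w_{\alpha,p}(Q),\qquad \mu_\zeta(Q)=\sum_{k\ge j(Q)}\int_Q(\zeta_k2^{k\beta}a_k)^r.
\]

\begin{theorem}\label{teoB}
Let $\cX=B^{p,q}_\alpha$ and $\cY=B^{r,s}_\beta$. The quantities in Theorem~\ref{main} are as follows.
\begin{itemize}
\item[\rm(1)] $D(\sigma;\cX,\cY')\asymp\|(2^{-j\theta}\|\sigma_j\|_\tau)_j\|_{\ell^u}$, where $1/u=(1/s-1/q)_+$.
\item[\rm(2)] Suppose $p,r\in(1,\infty)$, and either $r\le p$ or $q\le p<r\le s$. Then
\[
H(a;\cX,\cY')\asymp\sup_{n,x,y}\ \inf_{\xi,\zeta}\ \cT_{p,r}(w_\xi,\mu_\zeta).
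\]
The supremum is over $n\in\N$ and $x,y\in(0,\infty)^{n+1}$ with $\|x\|_{\ell^q}\le1$ and $\|y\|_{\ell^{s'}}\le1$. The infimum is over $\xi,\zeta\in(0,\infty)^{n+1}$ with $\|x/\xi\|_{\ell^p}\le1$ and $\|y/\zeta\|_{\ell^{r'}}\le1$.
\end{itemize}
The assumptions of {\rm(2)} are invariant under passing to the pair $(\cY',\cX')$, so {\rm(2)} also evaluates $H(a;\cY',\cX)$.
\end{theorem}

\begin{proof}
On the single generation $j$, the supremum defining $D$ is comparable to $2^{-j\theta}\|\sigma_j\|_\tau$. H\"older's inequality in $j$ and its converse give (1).

For (2), write $H=H(a;\cX,\cY')$. Given adapted $b,c$ which vanish for $j>n$, put
\[
\Lambda(b,c)=\sum_j\int a_j(Ib)_jc_j,\qquad x_j(b)=2^{j\alpha}\|b_j\|_p,\qquad y_j(c)=2^{-j\beta}\|c_j\|_{r'}.
\]
Let $C(\xi,\zeta)$ be the best constant in
\[
\Lambda(b,c)\le C\,\|x(b)/\xi\|_{\ell^p}\,\|y(c)/\zeta\|_{\ell^{r'}}.
\]
Apply Lemma~\ref{tree} to the measure with density $(\zeta_k2^{k\beta}a_k)^r$ on $G\times\{k\}$. This gives $C(\xi,\zeta)\asymp\cT_{p,r}(w_\xi,\mu_\zeta)$. If $b,c$ have norms less than $1$, there are admissible $x\ge x(b)$ and $y\ge y(c)$, and then $\Lambda(b,c)\le\inf_{\xi,\zeta}C(\xi,\zeta)$. This proves the inequality $\lesssim$.

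For the converse we may assume $0<H<\infty$, and we fix $n,x,y$. If $q\le p$ and $r\le s$, take $\xi=x^{1-q/p}$ and $\zeta=y^{1-s'/r'}$, which are admissible. By H\"older's inequality, $\|x(b)\|_{\ell^q}\le\|x(b)/\xi\|_{\ell^p}$ and $\|y(c)\|_{\ell^{s'}}\le\|y(c)/\zeta\|_{\ell^{r'}}$. Hence $C(\xi,\zeta)\le H$.

If $r\le p$, we use a separation argument in the spirit of Maurey~\cite{Ma}. For $U,V\in[0,\infty)^{n+1}$ let
\[
\Phi(U,V)=\sup\{\Lambda(b,c)\colon x_j(b)^p\le U_j,\ y_j(c)^{r'}\le V_j\ \text{ for all } j\}.
\]
This function is finite and nondecreasing. It is also concave: the constraints are linear in the variables $b_Q^p$ and $c_Q^{r'}$, and $\Lambda$ is concave in these variables because $1/p+1/r'\le1$. Let $(\lambda,\lambda')$ be a supergradient of $\Phi$ at the interior point $(x^p,y^{r'})$. Its entries are nonnegative. Since $\Phi(x^p,y^{r'})\le H$,
\[
\Phi(U,V)\le H+\lambda\cdot(U-x^p)+\lambda'\cdot(V-y^{r'}).
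\]
Taking $U=V=0$ shows that $\lambda\cdot x^p+\lambda'\cdot y^{r'}\le H$. So we can choose admissible $\xi,\zeta$ with $\xi_j^{-p}\ge\lambda_j/(2H)$ and $\zeta_j^{-r'}\ge\lambda_j'/(2H)$. If $\|x(b)/\xi\|_{\ell^p}\le1$ and $\|y(c)/\zeta\|_{\ell^{r'}}\le1$, then
\[
\Lambda(b,c)\le H+\lambda\cdot x(b)^p+\lambda'\cdot y(c)^{r'}\le5H.
\]
Thus $C(\xi,\zeta)\le5H$, and the proof is complete.
\end{proof}

The endpoints of the range $r\le p$ are simpler. If $p=\infty$ and $\alpha>0$, one may take each $b_j$ constant, and $H(a;\cX,\cY')\asymp\|a\|_{[\cY]}$. If $r=1$, one may take each $c_j$ constant, and duality in $b$ gives
\[
H(a;\cX,\cY')=\sup_{y\ge0,\ \|y\|_{\ell^{s'}}\le1}\Big\|\Big(\E_k\sum_{j\ge k}y_j2^{j\beta}a_j\Big)_k\Big\|_{[\cX']}.
\]

\begin{remark}\label{open}
The pair $\alpha=\beta=0$ is a true exception. Proposition~\ref{suff} still holds there, but it cannot be reversed. On $G=\R$, the function $\e^{i2^nx}$ has norm $\asymp1$ in $M(L^2,L^2)$, whereas the choice $b_k=n^{-1/2}\one_Q$ for $k<n$ and $c_n=\one_Q$, with $Q\in\cD_0$, gives $H(a;L^2,L^2)\gtrsim\sqrt n$. Nor can the terms $H$ be dropped, since not all bounded functions multiply $F^{p,q}_0(\R)$ when $q\neq2$; cf.~\cite[Section 13]{FJ}. We do not treat this pair, nor the extreme exponents at smoothness zero which Definition~\ref{spaces} excludes.

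For pairs made of one Besov and one Triebel--Lizorkin space, and for the Besov pairs with $p<r$ outside Theorem~\ref{teoB}~(2), Theorem~\ref{main} is a characterization. Apart from Corollary~\ref{super}, however, we have not reduced its Hardy inequalities to testing conditions in these cases.
\end{remark}

\end{document}
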